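\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\title[A logarithmic test for $L^1$ (un)boundedness]{A logarithmic test for the $L^1$ (un)boundedness \\ of Bergman and Szeg\H{o} projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\begin{abstract}
We give a short elementary proof of Dall'Ara's theorems on the $L^1$ (un)boundedness of Bergman and Szeg\H{o} projections, including his trichotomy for compact real analytic CR manifolds. Testing the projection on a logarithm shows that it can be bounded on $L^1$ only if its range is closed under complex conjugation.
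\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(X,\mu)$ be a finite measure space, and let $\Pi$ be the orthogonal projection of $L^2(X,\mu)$ onto a closed subspace $H$. We call $\Pi$ \emph{bounded on $L^1$} if there is $C<+\infty$ such that
\begin{equation}\label{L1}
\|\Pi\psi\|_1\leq C\|\psi\|_1\qquad\forall\psi\in L^2(X,\mu),
\end{equation}
that is, if it has a bounded extension to $L^1(X,\mu)$. Dall'Ara \cite{dallara} studied this property when $H$ consists of holomorphic or CR functions. We derive his results from a single short argument. The next two subsections contain the statements, and Section \ref{overview_sec} compares the proofs.

\subsection{The case of Bergman projections}

\begin{dfn}
Let $D$ be a complex manifold with a smooth positive measure $\mu$. Its \emph{Bergman projection} is the orthogonal projection onto the subspace of holomorphic functions in $L^2(D,\mu)$.
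\end{dfn}

On several classes of pseudoconvex domains, the failure of \eqref{L1} can be read off from precise kernel estimates (see, e.g., \cite{phong_stein, nrsw}). Dall'Ara proved it for all smoothly bounded precompact domains having a boundary peak point, and hence for all bounded domains in $\C^n$ with smooth boundary \cite[Theorems 1.2 and 4.6]{dallara}. He asked whether smoothness can be dropped. Our argument makes no use of the boundary.

\begin{thm}\label{bergman_thm}
Let $D$ be a connected complex manifold with a smooth positive measure $\mu$ of finite mass. If $L^2(D,\mu)$ contains a nonconstant holomorphic function, then the Bergman projection is not bounded on $L^1$. This applies to every bounded domain in $\C^n$ with Lebesgue measure.
\end{thm}

\subsection{The case of Szeg\H{o} projections}

\begin{dfn}
Let $X$ be a compact CR manifold with a smooth positive measure $\mu$. A function is \emph{CR} if every smooth local section of $T_{0,1}X$ annihilates it in the sense of distributions. The \emph{Szeg\H{o} projection} is the orthogonal projection onto the subspace of CR functions in $L^2(X,\mu)$.
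\end{dfn}

\begin{thm}[{\cite[Theorem 1.4]{dallara}}]\label{boundary_thm}
Let $D\subset\C^n$, $n\geq2$, be a bounded domain with smooth boundary $bD$. For every smooth positive measure on $bD$, the Szeg\H{o} projection is not bounded on $L^1$.
\end{thm}

The condition $n\geq 2$ is implicit in \cite{dallara}, since on a curve all functions are CR. The planar Hardy space is treated in Section \ref{closure_sec}.

Abstract CR manifolds behave differently. They may carry only constant CR functions \cite{barrett}, or be the product of a circle and a compact complex manifold, and in both cases \eqref{L1} holds. Recall that $X$ is \emph{Levi flat} if the horizontal bundle $HX=\Re(T_{1,0}X)$ is involutive, in which case $HX$ is tangent to the \emph{Levi foliation}. The principal result of \cite{dallara} is the following trichotomy.

\begin{thm}[{\cite[Theorem 1.7]{dallara}}]\label{main_thm}
Let $\mu$ be a smooth positive measure on a compact connected real analytic CR manifold $X$ of hypersurface type. At least one of the following statements is true:
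\begin{enumerate}
\item[(a)] the Szeg\H{o} projection is not bounded on $L^1(X,\mu)$;
\item[(b)] all real analytic CR functions on $X$ are constant;
\item[(c)] $X$ is Levi flat, and all the leaves of its Levi foliation are compact.
\end{enumerate}
\end{thm}

We add two remarks.
\begin{enumerate}
\item Real analyticity means that $X$ is a real analytic manifold and that $T_{1,0}X$ has real analytic local frames. We use it only in the final geometric step.
\item It is asked in \cite{dallara} whether the theorem survives in the smooth category, and whether (b) can be strengthened to cover all $L^2$ CR functions. Both answers are negative (Section \ref{example_sec}).
\end{enumerate}

\subsection{Overview of the argument}\label{overview_sec}

The only earlier proof of Theorem \ref{main_thm} that we know of is the original one. It constructs representing measures, and locates their mass by means of Bishop's and Mergelyan's theorems. It then analyzes them with wave front sets, the real analytic Sard theorem and \L ojasiewicz's structure theorem. Compactness of the leaves is obtained from a theorem of Inaba.

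We keep from \cite{dallara} two ideas: to exploit the multiplicative structure of $H$, and to pass through the fact that real parts of CR functions are CR. We work, however, with all \emph{bounded} elements of $H$, and not just the regular ones. This allows us to build a test function out of $\Pi\overline f$, and none of the tools just listed is then needed. The proof of Theorem \ref{main_thm} has three steps.
\begin{itemize}
\item Section \ref{abstract_sec}: if $H\cap L^\infty$ is an algebra with unit, then \eqref{L1} forces $H$ to be closed under conjugation.
\item Section \ref{fields_sec}: bounded CR functions do form an algebra. This is a standard consequence of Friedrichs' commutator lemma \cite{friedrichs} (compare \cite{diperna_lions}), and we include the proof.
\item Section \ref{analytic_sec}: a nonconstant real-valued real analytic CR function gives (c).
\end{itemize}
Section \ref{complements_sec} contains complements that play no part in these proofs.

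The first step has a close antecedent outside CR geometry. Solving a problem of Glicksberg \cite{glicksberg}, Kislyakov \cite{kislyakov} proved that a uniform algebra on $K$ which is complemented in $C(K)$ equals $C(K)$; see also the survey \cite{gamelin_kislyakov}. The statement of the first step can be deduced from that theorem, which allows arbitrary projections and is not used here. As we recall it, the study of a conjugate $\overline f$ modulo the algebra also belongs to that circle of ideas, and the test function $\log(1-z)$ on the disc is classical. Our contribution is the direct argument that orthogonality makes possible.

\section{A general obstruction to $L^1$ boundedness}\label{abstract_sec}

Let $(X,\mu)$, $H$ and $\Pi$ be as at the beginning of the Introduction, and put
\[
A:=H\cap L^\infty(X,\mu).
\]
Since $\mu$ is finite, $A$ is closed in $L^\infty$. Pointwise relations are understood almost everywhere, and $\log$ is the principal branch.

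\begin{thm}\label{abstract_thm}
Assume that $A$ contains the constants and is closed under multiplication. If $\Pi$ is bounded on $L^1$, then $\overline f\in H$ for every $f\in H$.
\end{thm}

\begin{proof}
\emph{An inequality on $A$.} By \eqref{L1} and self-adjointness, $|\langle\Pi\varphi,\psi\rangle|\leq C\|\varphi\|_\infty\|\psi\|_1$ for $\varphi\in L^\infty$ and $\psi\in L^2$. Hence $\|\Pi\varphi\|_\infty\leq C\|\varphi\|_\infty$. In particular $A$ contains $\Pi(L^\infty)$, so it is dense in $H$. It therefore suffices to fix $f\in A$ and show that
\[
e:=\overline f-\Pi\overline f
\]
vanishes. This function is bounded and orthogonal to $H$. For $g,h\in A$ we have $\langle\overline g e,h\rangle=\langle e,gh\rangle=0$, so $\Pi(\overline ge)=0$ by density. Thus $g=\Pi(g-\overline ge)$, and
\begin{equation}\label{key}
\|g\|_\infty\leq C\|g-\overline g e\|_\infty\qquad\forall g\in A.
\end{equation}

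\emph{A function with nonnegative real part.} Suppose that $e\neq0$. Multiplying $f$ by a constant, we may assume that $\|e\|_\infty=1$ and that $1$ is in the essential range of $e$. The function
\[
w:=1-f+\Pi\overline f
\]
belongs to $A$. Since $f$ and $\overline f$ have the same real part, $\Re w=1-\Re e$. As $|e|\leq1$, this gives
\begin{equation}\label{re_w}
|1-e|^2\leq 2-2\Re e=2\Re w.
\end{equation}
The essential infimum of $\Re w$ is $0$, so the essential range of $w$, which is compact, meets the imaginary axis. After adding an imaginary constant to $w$, which does not affect \eqref{re_w}, we may assume that this range contains $0$.

\emph{The logarithm.} For $0<\delta<1$, let $g_\delta:=\log(w+\delta)$. The essential range of $w+\delta$ is a compact subset of the open right half-plane, and so it lies in a disc $\{|z-R|<R\}$ with $R$ large. Expanding $\log z$ in powers of $z-R$, we see that $g_\delta\in A$. By the choice of $w$,
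\[
\|g_\delta\|_\infty\geq\log(1/\delta).
\]
On the other hand, $|\Im g_\delta|\leq\pi/2$, and \eqref{re_w} yields
\[
|g_\delta-\overline{g_\delta}\,e|\leq|g_\delta-\overline{g_\delta}|+|1-e|\,|g_\delta|
\leq\pi+\sqrt{2|w+\delta|}\;|\log(w+\delta)|.
\]
The right-hand side is bounded independently of $\delta$, because $|z|^{1/2}\log z$ is bounded on bounded subsets of the right half-plane. Letting $\delta\to0$ contradicts \eqref{key}.
\end{proof}

For the Bergman projection of the unit disc and $f(z)=z$, the construction gives $e=\overline z$ and $w=1-z$, and we recover the classical example.

\section{Projections onto holomorphic and CR functions}\label{fields_sec}

\subsection{Products of bounded solutions}

Let $L=\sum_ja_j\partial_j$ be a vector field with smooth complex coefficients on an open set $\Omega\subset\R^N$. The distributional equation $Lu=0$ means that
\begin{equation}\label{weak}
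\int_\Omega u\sum_j\partial_j(a_j\varphi)\,dx=0\qquad\forall\varphi\in C_c^\infty(\Omega).
\end{equation}
Using a smooth positive measure in place of $dx$, as in \cite{dallara}, leads to the same notion, since the density can be absorbed into $\varphi$.

\begin{lem}\label{product_lem}
If $u,v\in L^\infty(\Omega)$ and $Lu=Lv=0$, then $L(uv)=0$.
\end{lem}

\begin{proof}
Let $\rho_\eps$ be a standard mollifier supported in $\{|x|\leq\eps\}$, and let $u_\eps:=u*\rho_\eps$. We take $x$ in a fixed compact subset of $\Omega$, and $\eps$ small. Applying \eqref{weak} to $\varphi=\rho_\eps(x-\cdot)$, we find that $Lu_\eps(x)=\int u(y)k_\eps(x,y)\,dy$, where
\[
k_\eps(x,y):=\sum_j\partial_{y_j}\big[(a_j(y)-a_j(x))\,\rho_\eps(x-y)\big].
\]
This kernel is supported in $\{|y-x|\leq\eps\}$ and is $O(\eps^{-N})$. Being a divergence, it has integral zero in $y$. Hence
\[
|Lu_\eps(x)|\leq C'\eps^{-N}\int_{|y-x|\leq\eps}|u(y)-u(x)|\,dy.
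\]
The right-hand side is uniformly bounded, and tends to $0$ at every Lebesgue point of $u$. So $Lu_\eps\to0$ in $L^1_{\mathrm{loc}}$. Since $u_\eps$ is smooth, the Leibniz rule gives $L(u_\eps v)=v\,Lu_\eps\to0$. As $u_\eps v\to uv$ in $L^1_{\mathrm{loc}}$, the lemma follows.
\end{proof}

\subsection{Consequences for Bergman and Szeg\H{o} projections}

\begin{thm}\label{conjugation_thm}
Let $X$ be a compact smooth CR manifold with a smooth positive measure. If the Szeg\H{o} projection is bounded on $L^1$, then the conjugate of every $L^2$ CR function is CR.
\end{thm}

\begin{proof}
By Lemma \ref{product_lem}, applied in charts to the sections of $T_{0,1}X$, the bounded CR functions form an algebra with unit. Now use Theorem \ref{abstract_thm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bergman_thm}]
The bounded holomorphic functions form an algebra with unit, while the conjugate of a nonconstant holomorphic function on $D$ is not holomorphic. So Theorem \ref{abstract_thm} rules out \eqref{L1}.
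\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary_thm}]
The coordinates $z_1,\ldots,z_n$ are CR on $bD$. Since $n\geq2$, there is a nonzero vector $\sum_jc_j\,\partial/\partial\overline z_j$ in $T_{0,1}(bD)$. If $c_j\neq0$, then $\overline z_j$ is not CR, and Theorem \ref{conjugation_thm} rules out \eqref{L1}.
\end{proof}

\section{The real analytic case: proof of Theorem \ref{main_thm}}\label{analytic_sec}

Assume that (a) and (b) fail, and let $f$ be a nonconstant real analytic CR function. By Theorem \ref{conjugation_thm}, $\Re f$ and $\Im f$ are CR. One of them, which we call $u$, is nonconstant. Since $u$ is real-valued, it is annihilated by the real and imaginary parts of every section of $T_{0,1}X$. In other words,
\[
HX\subseteq\ker du.
\]

\emph{$X$ is Levi flat.} Since $HX$ has corank one, this inclusion is an equality on the open set $\{du\neq0\}$. That set is dense, because $u$ is real analytic and $X$ is connected. If $V$ and $W$ are local sections of $HX$, then $[V,W]u=0$. Hence $[V,W]$ takes values in $HX$ on a dense set, and by continuity everywhere.

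\emph{The leaves are compact.} By the real analytic Frobenius theorem, every point has a real analytic chart $B\times I$, with $B$ a ball and $I$ an interval, in which $HX$ is the tangent bundle of the plaques $B\times\{t\}$. In this chart $u=\phi(t)$, with $\phi$ real analytic and nonconstant. After shrinking $I$, each level set of $\phi$ is finite. Now $u$ is constant on every leaf, so a leaf meets the chart in finitely many plaques. Each leaf is therefore a closed embedded submanifold of the compact manifold $X$. This proves (c). \qed

\section{Complements}\label{complements_sec}

\subsection{Closures of algebras}\label{closure_sec}

The hypothesis on $A$ in Theorem \ref{abstract_thm} holds whenever $H$ is the $L^2$ closure of an algebra with unit $A_0\subseteq L^\infty$. Indeed, $A_0H\subseteq H$ by density. Thus $gA_0\subseteq H$ for $g\in A$, and $gH\subseteq H$ by density again.

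For instance, let $D\subset\C$ be a bounded domain with smooth boundary. Its Hardy space $H$ is the closure in $L^2(bD,\mu)$ of the functions holomorphic near $\overline D$. Every $h\in H$ satisfies $\int_{bD}h\,dz=0$, whereas $\int_{bD}\overline z\,dz\neq0$. So $z\in H$ and $\overline z\notin H$, and the projection onto $H$ is not bounded on $L^1$.

\subsection{Two Levi flat tori}\label{example_sec}

The following examples are suspensions of circle diffeomorphisms, a standard source of Levi flat manifolds. Let $\T=\R/(2\pi\Z)$, and let $a:\T\to\R$ be smooth, with $|a'|\leq1$. Equip $X=\T^3$, with coordinates $(x,t,y)$, with Lebesgue measure and the CR structure for which $T_{0,1}X$ is spanned by
\[
V+i\partial_y,\qquad V:=\partial_x+a(t)\partial_t.
\]
It is Levi flat, since $[V,\partial_y]=0$. Let $\Phi_s$ be the flow of $V$ on $\T^2$. Its Jacobian is at least $e^{-|s|}$, because $\operatorname{div}V=a'$.

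An $L^2$ function $f=\sum_mf_m(x,t)e^{imy}$ is CR if and only if $Vf_m=mf_m$ for all $m$, that is, $f_m\circ\Phi_s=e^{ms}f_m$ for all $m$ and $s$. This implies
\[
e^{ms}\|f_m\|_2\leq e^{|s|/2}\|f_m\|_2\qquad\forall s\in\R,
\]
whence $f_m=0$ for $m\neq0$. So the $L^2$ CR functions are exactly the $L^2$ functions invariant under the flows of $V$ and $\partial_y$. The Szeg\H{o} projection is then the conditional expectation onto the invariant sets, and (a) fails.

If $a$ has a zero but does not vanish identically, then (c) fails too. In fact, on an orbit of $V$ along which $a\neq0$, the coordinate $t$ tends to a zero of $a$ without reaching it, so the corresponding leaf is not closed. We make two choices of $a$.
\begin{enumerate}
\item If $a(t)=\sin t$, then $X$ is real analytic, and the indicator function of $\{0<t<\pi\}$ is CR. Hence (b) cannot be extended to $L^2$ CR functions.
\item If $a\not\equiv0$ vanishes on an arc, then every smooth function of $t$ supported in that arc is CR. Hence Theorem \ref{main_thm} becomes false if ``real analytic'' is replaced by ``smooth'' throughout.
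\end{enumerate}

\subsection{Dall'Ara's abstract criterion}

The criterion \cite[Theorem 3.1]{dallara} does not assume that $H\cap L^\infty$ is an algebra, so it is not a special case of Theorem \ref{abstract_thm}. We did not need it, but for completeness we give a short proof. It follows Dall'Ara's scheme, with Runge's theorem in place of those of Bishop and Mergelyan.

\begin{prop}
Let $\mu$ be a finite regular Borel measure of full support on a compact connected Hausdorff space $X$. Assume that $H$ contains all polynomials in some nonconstant $f\in C(X)$, and that the weak-$\star$ closure of $\{h\mu\colon h\in H\}$ in $C(X)^*$ consists of $\mu$-absolutely continuous measures. Then $\Pi$ is not bounded on $L^1$.
\end{prop}

\begin{proof}
Replacing $f$ by $if$ if necessary, we may assume that $\Re f$ is nonconstant. It then takes uncountably many values, so one of its nonempty level sets is $\mu$-null. Let $x$ maximize $\Im f$ on this level set. The function $w:=i(f-f(x))$ takes no negative real value, and $\mu\{w=0\}=0$. By Runge's theorem, holomorphic functions on $\C\setminus(-\infty,0]$ are locally uniform limits of polynomials. Hence
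\[
g_k:=\exp\big(-k\sqrt{w+k^{-4}}\,\big)\in H\cap C(X)\qquad(k\geq1).
\]
We have $|g_k|\leq1$, and $g_k$ converges pointwise to the indicator function of $\{w=0\}$.

Suppose that \eqref{L1} holds. As the open neighborhood $U$ shrinks to $x$, the measures $\Pi(1_U/\mu(U))\,\mu$ stay bounded, so they have a weak-$\star$ cluster point $\sigma$. Self-adjointness of $\Pi$ gives $g_k(x)=\int g_k\,d\overline\sigma$. Letting $k\to\infty$, we get $\sigma\{w=0\}=1$, which contradicts absolute continuity.
\end{proof}

\end{document}
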